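\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\sn}{\mathbb{S}^n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\irn}{\int_{\mathbb{R}^n}}
\newcommand{\isn}{\int_{\mathbb{S}^n}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short construction of concentrating solutions to an elliptic equation with a sharp change of sign in the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
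\maketitle

\begin{abstract}
We give a short proof of a theorem of Clapp, Pistoia and Saldaña on concentrating positive solutions to a slightly subcritical equation in $\rn$, whose coefficient jumps from $1$ to $-1$ across the boundary of a bounded open set. We apply the implicit function theorem once, on the sphere, with the coefficient as the parameter. An exact formula for the reduced energy then gives its $\cC^1$-expansion without any estimate on the size of the error. The same argument proves their multiplicity theorem and their theorem on the critical problem with a small hole.
\end{abstract}

\section{Introduction}

This paper is concerned with positive solutions to the problem
\begin{equation}\label{eq:p}
\begin{cases}
-\Delta u=Q_\Omega|u|^{p-1-\eps}u,\\
u\in D^{1,2}(\rn)\cap L^{p+1-\eps}(\rn),
\end{cases}
\end{equation}
where $n\geq3$, $p:=\frac{n+2}{n-2}$, $\eps>0$ is small, $\Omega$ is a smooth bounded open subset of $\rn$, possibly disconnected, and $Q_\Omega:=\mathds 1_\Omega-\mathds 1_{\rn\setminus\Omega}$. The norm of $L^t(\rn)$ is denoted by $|\cdot|_t$ and that of $D^{1,2}(\rn)$ by $\|u\|:=|\nabla u|_2$.

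Equations of this type describe the limit profile of waves in a medium with a shrinking self-focusing core, see \cite{as,fw}. Their critical version is studied by variational methods in \cite{cfs}. Clapp, Pistoia and Saldaña \cite{cps} showed that \eqref{eq:p} has solutions which are close to the \emph{bubbles}
\[
U_{\delta,\xi}(x):=\delta^{-\frac{n-2}{2}}U\Big(\frac{x-\xi}{\delta}\Big),\qquad U(y):=\frac{\alpha_n}{(1+|y|^2)^{\frac{n-2}{2}}},\qquad\alpha_n:=(n(n-2))^{\frac{n-2}{4}},
\]
where $\delta>0$, $\xi\in\rn$, and $-\Delta U=U^p$. The position of the bubble is governed by the function
\[
\psi_\Omega(\xi):=\int_{\rn\setminus\Omega}\frac{\dd x}{|x-\xi|^{2n}},\qquad\xi\in\Omega.
\]
This function is smooth and positive. By the exterior ball condition, $\psi_\Omega(\xi)\geq c\,\mathrm{dist}(\xi,\partial\Omega)^{-n}$ near $\partial\Omega$. So the set $M\subset\Omega$ of its global minimum points is nonempty and compact.

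Our aim is to give a simpler proof of the main result of \cite{cps}, Theorem 1.1 there.

\begin{theorem}\label{main1}
For every sufficiently small $\eps>0$, problem \eqref{eq:p} has a positive solution
\begin{equation}\label{eq:form}
u_\eps=U_{\delta(\eps),\xi(\eps)}+\phi_\eps,\qquad\text{with}\quad\|\phi_\eps\|+|\phi_\eps|_{p+1-\eps}+\Big|\frac{\phi_\eps}{U_{\delta(\eps),\xi(\eps)}}\Big|_\infty\to0\quad\text{as }\eps\to0.
\end{equation}
Moreover, $\delta(\eps)\eps^{-\frac1n}\to d_0>0$ and $\mathrm{dist}(\xi(\eps),M)\to0$. Thus, up to a subsequence, $\xi(\eps)$ converges to a global minimum $\xi_0$ of $\psi_\Omega$. If $\xi_0$ is any isolated point of $M$, degenerate or not, the solutions can be chosen so that $\xi(\eps)\to\xi_0$ without passing to a subsequence.
\end{theorem}

\begin{remark}\label{rem:limit}
The uniform convergence in \eqref{eq:form} is not part of the statement in \cite{cps}. On the other hand, the limit $\xi(\eps)\to\xi_0$ is written there with no mention of subsequences. It is deduced solely from the $\cC^1$-convergence of the reduced energy, which we prove in Proposition~\ref{prop:reduced}. When $M$ has no isolated points, this convergence does not prevent the minimizers from drifting along $M$. In that case the proof in \cite{cps}, like ours, gives the limit up to a subsequence. We read their statement in this sense, and we claim no more.
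\end{remark}

The same proof gives the multiplicity result \cite[Theorem 1.2]{cps}.

\begin{theorem}\label{main2}
If $\xi_0\in\Omega$ is a nondegenerate critical point of $\psi_\Omega$, then, for every sufficiently small $\eps>0$, problem \eqref{eq:p} has a positive solution of the form \eqref{eq:form} with $\delta(\eps)\eps^{-\frac1n}\to d_0>0$ and $\xi(\eps)\to\xi_0$.
\end{theorem}

One further computation gives \cite[Theorem 1.5]{cps}, which concerns the critical exponent.

\begin{theorem}\label{main3}
Let $0\in\Omega$ and $\Omega_\vr:=\{x\in\Omega:|x|>\vr\}$. For every sufficiently small $\vr>0$, the equation $-\Delta u=Q_{\Omega_\vr}u^p$ has a positive solution $u_\vr=U_{\delta(\vr),\xi(\vr)}+\phi_\vr$ in $D^{1,2}(\rn)$, with $\|\phi_\vr\|\to0$, $\delta(\vr)\vr^{-\frac12}\to d_0>0$ and $\xi(\vr)\to0$ as $\vr\to0$.
\end{theorem}

The nodal solutions found in \cite{cps} are not considered here.

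\medskip

As far as we know, the only earlier proof of Theorem~\ref{main1} is the Lyapunov--Schmidt reduction in \cite{cps}. It inverts the linearizations at the bubbles uniformly, and estimates the remaining terms in two Lebesgue norms to get $\|\phi_\eps\|=O(\eps^{\frac{n+2}{2n}})$. It then shows that the error is differentiable in $(\delta,\xi)$, and uses this rate to prove that the error is negligible in the energy and in its gradient. Positivity requires a separate argument on the Nehari manifold.

We also reduce to finitely many dimensions, but none of these steps is needed. Written on the sphere, the equation depends on $\Omega$, $\delta$ and $\xi$ only through a coefficient $a$, which is close to $1$ in $L^r$. One application of the implicit function theorem solves it, up to $n+1$ multipliers, for all such coefficients. The solution $w$ is close to $1$ in $\cC^1$, hence positive. The main point is that the derivative of its energy \emph{with respect to the coefficient} is exactly $-w^q/q$, where $q=p+1-\eps$. So $w$ enters the reduced energy only through a factor $1+o(1)$, inside explicit integrals that are already of order $\eps$. This is why no rate of convergence is required.

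The choice of $\delta$, the limit functions $\Psi$ and $\Phi$ below, and the final finite-dimensional step are those of \cite{cps}. The idea of letting conformal maps act on the coefficient, solving modulo first spherical harmonics, and removing the multipliers with the Kazdan--Warner (or Pohozaev) identity \cite{kw} comes from the work of Chang and Yang \cite{cy} and Li \cite{li} on prescribed scalar curvature. A related perturbation method is developed in \cite{agp}. The formula for the derivative of a critical value with respect to a parameter is classical. Our contribution is to use it in place of the error estimates.

For convex $\Omega$, Liu, Peng and Zhong \cite{lpz} proved that $\psi_\Omega$ has only one critical point, so $M$ is a single point. For general $\Omega$, Remark~\ref{rem:limit} leaves the following question.

\begin{question}
If $M$ has no isolated points, can the solutions always be chosen so that the whole family $\xi(\eps)$ converges?
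\end{question}

In Section~\ref{sec:prelim} we transfer the problem to the sphere. Section~\ref{sec:sub} contains the proofs of Theorems~\ref{main1} and~\ref{main2}, and Section~\ref{sec:hole} that of Theorem~\ref{main3}.

\section{Preliminaries}\label{sec:prelim}

We fix $r>n$ and set
\[
m:=\frac{n-2}{2},\qquad q:=p+1-\eps,\qquad P_{\delta,\xi}v(x):=\delta^{-m}v\Big(\frac{x-\xi}{\delta}\Big).
\]
Note that $mq=n-m\eps$. We take $|\eps|\leq\frac1{2mr}$, so that $U^{p+1-\eps r}$ and $U^q$ are bounded by the integrable function $C(1+|y|)^{1-2n}$. The letters $C$ and $c$ denote positive constants independent of $\eps$.

\subsection{The problem on the sphere}

Let $\sigma=(\sigma_0,\dots,\sigma_n):\rn\to\sn$ be the inverse stereographic projection,
\[
\sigma_0(y):=\frac{|y|^2-1}{|y|^2+1},\qquad\sigma_j(y):=\frac{2y_j}{|y|^2+1},\quad j=1,\dots,n.
\]
We identify a function $h$ on $\sn$ with $h\circ\sigma$. The symbols $\nabla$ and $\Delta$ are Euclidean, and $\|\cdot\|_{\cC^1}$ is the norm of $\cC^1(\sn)$. As the round metric is $4(1+|y|^2)^{-2}|\mathrm dy|^2$,
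\begin{equation}\label{eq:h}
|h|+(1+|y|)|\nabla h|\leq C\|h\|_{\cC^1},\qquad\text{and hence}\qquad|Uh|+(1+|y|)|\nabla(Uh)|\leq C\|h\|_{\cC^1}U.
\end{equation}
The metric $U^{p-1}|\mathrm dy|^2$ is $\frac{n(n-2)}4$ times the round one. Its volume element is $\mathrm d\mu:=U^{p+1}\dd y$ and its Laplacian is $U^{-p-1}\mathrm{div}(U^2\nabla\,\cdot\,)$. Since $-\Delta U=U^p$, we get
\[
-\Delta(Uw)=U^pLw,\qquad\text{where}\quad L:=1-\frac{4}{n(n-2)}\Delta_{\sn}.
\]
Therefore, for $Q\in L^\infty(\rn)$ and $0<w\in W^{2,r}(\sn)$, the function $u=P_{\delta,\xi}(Uw)$ solves $-\Delta u=Qu^{q-1}$ if and only if
\begin{equation}\label{eq:sphere}
Lw=a_{\delta,\xi}\,w^{q-1},\qquad\text{where}\quad a_{\delta,\xi}(y):=\delta^{m\eps}\,U(y)^{-\eps}\,Q(\xi+\delta y).
\end{equation}

We use the following classical facts. The space $W^{2,r}(\sn)$ is continuously embedded in $\cC^1(\sn)$. The kernel of $\Delta_{\sn}+n$ is $K:=\mathrm{span}\{\sigma_0,\dots,\sigma_n\}$. So, by the Fredholm alternative and $L^r$-regularity,
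\begin{equation}\label{eq:iso}
L-p=-\frac{4}{n(n-2)}(\Delta_{\sn}+n):\ W^{2,r}(\sn)\cap K^\perp\to L^r(\sn)\cap K^\perp\quad\text{is an isomorphism},
\end{equation}
where $K^\perp$ is the orthogonal complement of $K$ in $L^2(\sn)$. Note that $1\in K^\perp$.

\subsection{A Pohozaev identity}

The next lemma tells us when a solution to \eqref{eq:sphere} modulo $K$ is a true solution.

\begin{lemma}\label{lem:poho}
There is $\kappa=\kappa(n)\in(0,1)$ with the following property. Let $w\in W^{2,r}(\sn)$ satisfy $\|w-1\|_{\cC^1}\leq\kappa$ and $z:=Lw-a_{\delta,\xi}w^{q-1}\in K$. If $(\delta,\xi)$ is a critical point of $(\delta',\xi')\mapsto\isn a_{\delta',\xi'}w^q\dd\mu$, then $z=0$.
\end{lemma}

\begin{proof}
Set $v:=Uw$, $X_0:=m+y\cdot\nabla$, and $X_j:=\partial_j$ for $j=1,\dots,n$. Then
\[
\isn a_{\delta',\xi'}w^q\dd\mu=\irn Q\,(P_{\delta',\xi'}v)^q,\qquad\delta\,\partial_\delta P_{\delta,\xi}v=-P_{\delta,\xi}X_0v,\qquad\delta\,\partial_{\xi_j}P_{\delta,\xi}v=-P_{\delta,\xi}X_jv.
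\]
By \eqref{eq:h} we may differentiate under the integral sign, and the assumption gives
\[
0=\irn\delta^{m\eps}Q(\xi+\delta y)\,v^{q-1}X_jv\dd y=\irn(-\Delta v-U^pz)\,X_jv\dd y,\qquad j=0,\dots,n.
\]
Now,
\[
\Delta v\,X_0v=\mathrm{div}\big(X_0v\,\nabla v-\tfrac12|\nabla v|^2y\big),\qquad\Delta v\,X_jv=\mathrm{div}\big(X_jv\,\nabla v-\tfrac12|\nabla v|^2e_j\big),\quad j\geq1.
\]
These vector fields are $O(|y|^{3-2n})$ by \eqref{eq:h}, so their divergences have integral zero. Hence $\irn U^pz\,X_jv=0$ for $j=0,\dots,n$.

A direct computation gives $X_jU=-m\sigma_jU$. So, by \eqref{eq:h} with $h=w-1$, we have $X_jv=(-m\sigma_j+O(\kappa))U$. Writing $z=\sum_j\lambda_j\sigma_j$, we obtain
\[
0=\sum_{j=0}^n\lambda_j\irn U^pz\,X_jv=-m\isn z^2\dd\mu+O(\kappa|\lambda|^2).
\]
As $\isn z^2\dd\mu\geq c|\lambda|^2$, it follows that $\lambda=0$ if $\kappa$ is small.
\end{proof}

\section{The slightly subcritical problem: positive solutions}\label{sec:sub}

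\subsection{Existence of the correction}

We solve \eqref{eq:sphere} modulo $K$ for an arbitrary coefficient close to $1$. This step does not involve $\Omega$, $\delta$ or $\xi$.

\begin{proposition}\label{prop:ift}
There exist $\eps_1>0$, an open ball $B\subset L^r(\sn)$ centered at $1$, and a $\cC^1$-map $(\eps,a)\mapsto w_{\eps,a}$ from $(-\eps_1,\eps_1)\times B$ into $W^{2,r}(\sn)\cap K^\perp$, such that
\[
w_{0,1}=1,\qquad w_{\eps,a}>0,\qquad Lw_{\eps,a}-a\,w_{\eps,a}^{q-1}\in K.
\]
For all $a,b\in B$, the energy $E_\eps(a):=\isn\big(\frac12w_{\eps,a}Lw_{\eps,a}-\frac1q\,a\,w_{\eps,a}^q\big)\dd\mu$ satisfies
\begin{equation}\label{eq:exact}
E_\eps(b)-E_\eps(a)=-\frac1q\isn(b-a)\,H_\eps(a,b)\dd\mu,\qquad\text{where}\quad H_\eps(a,b):=\int_0^1w_{\eps,a+t(b-a)}^q\dd t.
\end{equation}
The map $(\eps,a,b)\mapsto H_\eps(a,b)\in\cC^1(\sn)$ is continuous, and $H_0(1,1)=1$.
\end{proposition}

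\begin{proof}
The map $(\eps,a,w,z)\mapsto Lw-aw^{p-\eps}-z\in L^r(\sn)$ is of class $\cC^1$ near the point $(0,1,1,0)$ of $\mathbb R\times L^r(\sn)\times(W^{2,r}(\sn)\cap K^\perp)\times K$, because there $w$ is uniformly close to $1$. It vanishes at that point. Its derivative there with respect to $(w,z)$ is $(\dot w,\dot z)\mapsto(L-p)\dot w-\dot z$, which is an isomorphism by \eqref{eq:iso}. The implicit function theorem yields $w_{\eps,a}$.

Write $w:=w_{\eps,a}$, and let $\dot w\in K^\perp$ be its derivative with respect to $a$ in the direction $\dot a$. Since $Lw-aw^{q-1}\in K$,
\[
E_\eps'(a)\dot a=\isn(Lw-aw^{q-1})\,\dot w\dd\mu-\frac1q\isn\dot a\,w^q\dd\mu=-\frac1q\isn\dot a\,w^q\dd\mu.
\]
Integrating along the segment from $a$ to $b$ gives \eqref{eq:exact}. The last statement follows from the embedding $W^{2,r}(\sn)\subset\cC^1(\sn)$.
\end{proof}

\subsection{Choosing the parameters}

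Let $Q:=Q_\Omega$, and let $\Theta$ be a bounded open set with $\overline\Theta\subset(0,\infty)\times\Omega$. We write $\|f\|_{\cC^1(\Theta)}:=\sup_\Theta(|f|+|\nabla f|)$. For $\eps>0$, $s=(d,\xi)\in\Theta$ and $h\in\cC^1(\sn)$, set
\[
\delta:=d\eps^{\frac1n},\qquad a_s:=a_{\delta,\xi},\qquad\bar a:=\eps^{\frac{m\eps}n}U^{-\eps},\qquad G_\eps(s,h):=-\frac1{q\eps}\isn(a_s-\bar a)\,h\dd\mu.
\]
The reference coefficient $\bar a$ does not depend on $s$, and $G_\eps$ is linear in $h$. The following lemma is the only asymptotic computation in the proof.

\begin{lemma}\label{lem:G}
For small $\eps>0$ the following statements hold.
\begin{itemize}
\item[$(i)$] The map $s\mapsto a_s\in L^r(\sn)$ is continuous. As $\eps\to0$, $\bar a\to1$ and $a_s\to1$ in $L^r(\sn)$, uniformly in $s\in\Theta$.
\item[$(ii)$] $G_\eps(\cdot,h)$ is of class $\cC^1$ and $\|G_\eps(\cdot,h)\|_{\cC^1(\Theta)}\leq C\|h\|_{\cC^1}$.
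\item[$(iii)$] $\|G_\eps(\cdot,1)-\Psi\|_{\cC^1(\Theta)}\to0$ as $\eps\to0$, where
\[
\Psi(d,\xi):=c_1d^n\psi_\Omega(\xi)-c_2\ln d,\qquad c_1:=\frac{2\alpha_n^{p+1}}{p+1},\qquad c_2:=\frac m{p+1}\irn U^{p+1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Note that $|x-\xi|\geq c(1+|x|)$ for all $x\in\rn\setminus\Omega$ and $s\in\Theta$. Note also that, as $\eps\to0$,
\begin{equation}\label{eq:factors}
\eps^{\frac{m\eps}n}\to1,\qquad\delta^{\pm m\eps}\to1,\qquad\frac{d^{m\eps}-1}{\eps}\to m\ln d\qquad\text{in }\cC^1(\Theta).
\end{equation}

$(i)$: We have $a_s=\delta^{m\eps}U^{-\eps}$ for $|y|<c/\delta$, so $\sup_{s}|a_s-1|+|\bar a-1|\to0$ pointwise in $\rn$. For fixed $\eps$, $a_{s'}\to a_s$ a.e.\ as $s'\to s$, because $\partial\Omega$ has measure zero. Since $(|a_s|^r+\bar a^r)U^{p+1}\leq C(1+|y|)^{1-2n}$, both claims follow by dominated convergence.

$(ii)$ and $(iii)$: Writing $Q_\Omega=1-2\cdot\mathds 1_{\rn\setminus\Omega}$ and substituting $x=\xi+\delta y$ in the exterior term, we get
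\begin{equation}\label{eq:G}
G_\eps(s,h)=\frac{2\alpha_n^q}{q}\,d^n\delta^{-m\eps}\int_{\rn\setminus\Omega}\frac{h\big(\frac{x-\xi}\delta\big)}{(\delta^2+|x-\xi|^2)^{n-m\eps}}\dd x-\frac{\eps^{\frac{m\eps}n}}q\,\frac{d^{m\eps}-1}\eps\irn U^qh.
\end{equation}
Let $x\in\rn\setminus\Omega$. The kernel $(\delta^2+|x-\xi|^2)^{m\eps-n}$, as a function of $s$, has $\cC^1(\Theta)$-norm at most $C(1+|x|)^{1-2n}$, and it converges to $|x-\xi|^{-2n}$ in $\cC^1(\Theta)$. The point $y=\frac{x-\xi}\delta$ satisfies
\[
|\partial_dy|=\frac{|y|}d\leq C|y|,\qquad|\partial_{\xi_j}y|=\frac1\delta=\frac{|y|}{|x-\xi|}\leq C|y|.
\]
So, by \eqref{eq:h}, the function $s\mapsto h(\frac{x-\xi}\delta)$ has $\cC^1(\Theta)$-norm at most $C\|h\|_{\cC^1}$. Both statements now follow from \eqref{eq:factors}, \eqref{eq:G} and dominated convergence.
\end{proof}

By $(i)$, the coefficients $\bar a$ and $a_s$ belong to $B$ for all $s\in\Theta$ if $\eps$ is small. We define
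\[
w_s:=w_{\eps,a_s},\qquad u_s:=P_{\delta,\xi}(Uw_s),\qquad F_\eps(s):=\frac{E_\eps(a_s)-E_\eps(\bar a)}\eps.
\]
Up to normalization, $F_\eps(s)$ is the energy of $u_s$. We call $F_\eps$ the \emph{reduced energy}.

\begin{proposition}\label{prop:reduced}
For small $\eps>0$ the following statements hold.
\begin{itemize}
\item[$(a)$] $F_\eps$ is of class $\cC^1$, and $\|F_\eps-\Psi\|_{\cC^1(\Theta)}\to0$ as $\eps\to0$.
\item[$(b)$] $u_s$ is positive, and $\phi_s:=u_s-U_{\delta,\xi}$ satisfies $\|\phi_s\|+|\phi_s|_q+|\phi_s/U_{\delta,\xi}|_\infty\to0$ as $\eps\to0$, uniformly in $s\in\Theta$.
\item[$(c)$] If $\nabla F_\eps(s)=0$, then $u_s$ solves \eqref{eq:p}.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ift} and Lemma~\ref{lem:G}$(i)$,
\begin{equation}\label{eq:to1}
w_s,\ w_s^q\ \text{ and }\ H_\eps(\bar a,a_s)\ \text{ tend to $1$ in $\cC^1(\sn)$ as $\eps\to0$, uniformly in $s\in\Theta$.}
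\end{equation}

$(a)$: Fix $\eps$ and $s$, and let $s'\to s$. Then $h':=H_\eps(a_s,a_{s'})\to w_s^q$ in $\cC^1(\sn)$. We use \eqref{eq:exact}, and then apply Lemma~\ref{lem:G}$(ii)$ to $h'-w_s^q$, to obtain
\[
F_\eps(s')-F_\eps(s)=G_\eps(s',h')-G_\eps(s,h')=G_\eps(s',w_s^q)-G_\eps(s,w_s^q)+o(|s'-s|).
\]
So $F_\eps$ is differentiable. Using \eqref{eq:exact} once more, we arrive at the identities
\begin{equation}\label{eq:F}
F_\eps(s)=G_\eps\big(s,H_\eps(\bar a,a_s)\big),\qquad\nabla F_\eps(s)=(\nabla G_\eps)(s,w_s^q),
\end{equation}
where $\nabla G_\eps$ is the gradient in the first variable only. By Lemma~\ref{lem:G}$(ii)$, $\nabla G_\eps$ is jointly continuous in $(s,h)$, so $\nabla F_\eps$ is continuous. By the same bound,
\[
\|F_\eps-G_\eps(\cdot,1)\|_{\cC^1(\Theta)}\leq C\sup_{s\in\Theta}\big(\|H_\eps(\bar a,a_s)-1\|_{\cC^1}+\|w_s^q-1\|_{\cC^1}\big).
\]
Now $(a)$ follows from \eqref{eq:to1} and Lemma~\ref{lem:G}$(iii)$.

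$(b)$: The function $u_s$ is positive because $w_s$ is. We have $\phi_s=P_{\delta,\xi}(U(w_s-1))$. The map $P_{\delta,\xi}$ preserves $\|\cdot\|$ and multiplies $|\cdot|_q^q$ by $\delta^{m\eps}$. So, by \eqref{eq:h}, each of the three norms is at most $C\|w_s-1\|_{\cC^1}$, which tends to $0$ by \eqref{eq:to1}.

$(c)$: By \eqref{eq:F}, $\nabla F_\eps(s)=0$ means that $(\delta,\xi)$ is a critical point of $(\delta',\xi')\mapsto\isn a_{\delta',\xi'}w_s^q\dd\mu$. By \eqref{eq:to1} and Lemma~\ref{lem:poho}, $w_s$ solves \eqref{eq:sphere}. Hence $-\Delta u_s=Q_\Omega u_s^{q-1}$, and $u_s\in D^{1,2}(\rn)\cap L^q(\rn)$ by $(b)$.
\end{proof}

It remains to find critical points of $F_\eps$.

\begin{proof}[Proof of Theorem~\ref{main1}]
The set of global minimum points of $\Psi$ is $\{d_0\}\times M$, where $nc_1d_0^n\min\psi_\Omega=c_2$. Let $M_0$ be either $M$ or $\{\xi_0\}$, with $\xi_0$ an isolated point of $M$. Choose a compact neighborhood $V$ of $\{d_0\}\times M_0$ in $(0,\infty)\times\Omega$ that contains no other global minimum point of $\Psi$, and take $\Theta\supset V$.

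Let $s_\eps$ minimize $F_\eps$ on $V$. Since $F_\eps\to\Psi$ uniformly, every limit point of $s_\eps$ as $\eps\to0$ minimizes $\Psi$ on $V$. Hence $\mathrm{dist}(s_\eps,\{d_0\}\times M_0)\to0$. In particular, for small $\eps$, $s_\eps$ is an interior point of $V$, so $\nabla F_\eps(s_\eps)=0$. By Proposition~\ref{prop:reduced}, $u_{s_\eps}$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Define $d_0$ by $nc_1d_0^n\psi_\Omega(\xi_0)=c_2$. Then $s_0:=(d_0,\xi_0)$ is a critical point of $\Psi$. The Hessian there is block diagonal, with invertible blocks $nc_2d_0^{-2}$ and $c_1d_0^nD^2\psi_\Omega(\xi_0)$. So there is a closed ball $V$ centered at $s_0$ on which $\nabla\Psi$ vanishes only at $s_0$ and has Brouwer degree $\pm1$. Take $\Theta\supset V$. As $\nabla F_\eps\to\nabla\Psi$ uniformly, $\nabla F_\eps$ has a zero $s_\eps\in V$ for small $\eps$, and $s_\eps\to s_0$. Proposition~\ref{prop:reduced} completes the proof.
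\end{proof}

\section{The critical problem with a small hole}\label{sec:hole}

Only Lemma~\ref{lem:G} has to be checked again.

\begin{proof}[Proof of Theorem~\ref{main3}]
Take $\eps=0$, $Q:=Q_{\Omega_\vr}$ and $\bar a:=1$. Let $\Theta$ be a bounded open set with $\overline\Theta\subset(0,\infty)\times\rn$. For $s=(d,\zeta)\in\Theta$ set $\delta:=d\sqrt\vr$, $\xi:=\delta\zeta$ and $a_s:=a_{\delta,\xi}$. In the variable $y$, the hole is the ball $|y+\zeta|\leq\sqrt\vr/d$. So, for small $\vr$,
\begin{align*}
\widetilde G_\vr(s,h)&:=-\frac{\vr^{-n/2}}{p+1}\isn(a_s-1)\,h\dd\mu\\
&\phantom{:}=c_1d^n\int_{\rn\setminus\Omega}\frac{h(\frac x\delta-\zeta)}{(\delta^2+|x-\delta\zeta|^2)^n}\dd x+\frac{2d^{-n}}{p+1}\int_{|x|<1}(U^{p+1}h)\Big(\frac{\sqrt\vr}d\,x-\zeta\Big)\dd x.
\end{align*}
In both integrals the argument $y$ of $h$ satisfies $|\nabla_sy|\leq C(1+|y|)$. Hence \eqref{eq:h} and dominated convergence give $\|\widetilde G_\vr(\cdot,h)\|_{\cC^1(\Theta)}\leq C\|h\|_{\cC^1}$ and $\|\widetilde G_\vr(\cdot,1)-\Phi\|_{\cC^1(\Theta)}\to0$, where
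\[
\Phi(d,\zeta):=c_1\Big(d^n\psi_\Omega(0)+\frac{\omega_n}{d^n(1+|\zeta|^2)^n}\Big)
\]
and $\omega_n$ is the volume of the unit ball. The coefficient $a_s$ takes only the values $\pm1$, and the choice $h=1$ shows that $\mu(\{a_s=-1\})\leq C\vr^{n/2}$. So $a_s\to1$ in $L^r(\sn)$ uniformly in $s$. As before, $s\mapsto a_s$ is continuous.

Thus the three statements of Lemma~\ref{lem:G} hold for $\widetilde G_\vr$ and $\Phi$, and the proof of Proposition~\ref{prop:reduced} applies without change to the reduced energy $\vr^{-n/2}(E_0(a_s)-E_0(1))$. The function $\Phi$ has the critical point $(d_0,0)$, where $d_0^{2n}=\omega_n/\psi_\Omega(0)$. Its Hessian there is block diagonal, positive in $d$ and negative definite in $\zeta$. We conclude by the degree argument used for Theorem~\ref{main2}.
\end{proof}

\end{document}
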